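# A short proof of a uniform power saving for $\sum d_k(n)d(n+h)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Lau's asymptotic formula for the smoothed sum of $d_k(n)d(n+h)$, with the smaller error $O(x^{31/32+\varepsilon})$ and for all $0<|h|\le x/4$. One correlation estimate, proved from Weil's bound and the Cauchy–Schwarz inequality, replaces the spectral theory and the dispersion calculations. For $k\le122$, Lau's theorem then follows by classical means. For larger $k$ we bound some characters of small modulus using the recent zero-free half-plane for Dirichlet $L$-functions. A bound of this kind cannot be avoided: we show that Lau's statement itself implies one.

## 1. Introduction

Let $w$ be smooth and supported in $[1/2,1]$, let $k\ge4$, and put
$$S(x,h)=\sum_n w(n/x)\,d_k(n)\,d(n+h).$$

### Previous results

After work of Linnik, Motohashi, Fouvry–Tenenbaum and Bykovskiĭ–Vinogradov, Drappeau [D] proved an asymptotic formula with error $O(x^{1-\delta/k})$. Assuming the Lindelöf hypothesis for Dirichlet $L$-functions, he obtained $O(x^{1-\delta})$ for an unspecified absolute $\delta>0$.

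Topacogullari [T] obtained the error $O(x^{1-1/(3k-2)+\varepsilon}+x^{37/38+\vartheta/19+\varepsilon})$ for $|h|\ll x^{15/19}$, where $\vartheta=7/64$.

The main theorem of Lau [L, Theorem 1.1] states that, for $w\ge0$ and $0<|h|\ll x^{25/28-\eta}$,
$$S(x,h)=xP_{k,h,w}(\log x)+O_{k,w,\varepsilon}\big(x^{1-7\eta/128+\varepsilon}+x^{127/128+\varepsilon}\big),\tag{1}$$
where $P_{k,h,w}$ has degree $k$. The argument in [L] is the only one I know for (1). It uses a spectral theorem of Grimmelt and Merikoski [GM], the Kim–Sarnak bound, and the evaluation of three dispersion sums. Through [T], it also uses Voronoi summation, the Kuznetsov formula and the spectral large sieve.

### New results

We use none of those tools. Beyond textbook analysis, we quote three facts.

**(W)** *Weil's bound* [IK, Corollary 11.12]. Kloosterman sums satisfy $|\mathrm{Kl}(m,n;c)|\le d(c)(m,n,c)^{1/2}c^{1/2}$.

**(C)** *Convexity* [IK, Chapter 5]. For $\chi$ modulo $q$ and $1/2\le\sigma\le3/4$, we have $L(\sigma+it,\chi)\ll_\varepsilon(q(1+|t|))^{1/4+\varepsilon}$.

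**(Z)** *The zero-free half-plane* [O, Theorem 1.1]. No Dirichlet $L$-function vanishes in $\Re s>7/8$.

**Theorem 1.** *There are polynomials $A=A_{k,h}$ and $B=B_{k,h}$ of degree at most $k-1$ such that, uniformly for $0<|h|\le x/4$,*
$$S(x,h)=\int w(\xi/x)\big(A(\log\xi)\log(\xi+h)+B(\log\xi)\big)\,d\xi+O_{k,w,\varepsilon}(x^{31/32+\varepsilon}).$$
*If also $|h|\le x^{31/32}$, the integral may be replaced by $xP_{k,h,w}(\log x)$, where the polynomial $P_{k,h,w}$ has degree $k$ when $\int w\neq0$.*

*Without using (Z), the same statements hold with the additional error $O(x^{1-1/(k+6)+\varepsilon})$.*

Theorem 1 contains (1). It also contains [L, Theorem 1.2], whose error term is at least $x^{15/16+\vartheta/2}=x^{127/128}$. The version without (Z) improves the above bound of [T] for every $k\ge4$, and gives (1) for $k\le122$.

The input (Z) is deep, and I do not reprove it. It comes from a 2026 preprint that is accompanied by a Lean formalisation. We use it only to obtain $L(s,\chi)\ll q^\varepsilon|s|$ on one vertical line to the left of $1$. The next theorem shows that every proof of (1) for all $k$ must prove or quote a bound of this kind.

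**Theorem 2.** *Let $5/6\le\sigma_0<1$. Suppose that for every $k\ge4$ and every $w\ge0$ as above there are polynomials $P_{k,h,w}$ of degree at most $k$ with*
$$S(x,h)=xP_{k,h,w}(\log x)+O_{k,w}(x^{\sigma_0})\qquad(1\le h\le x^{3/4}).$$
*Then for all $\sigma\in(\sigma_0,1)$ and $\varepsilon>0$ there is a $J$ such that $L(s,\chi)\ll q^\varepsilon|s|^J$ on $\Re s=\sigma$, uniformly over primitive $\chi$ of modulus $q>1$. In particular, Vinogradov's conjecture on the least quadratic non-residue follows.*

With $\eta=1/7$, statement (1) supplies this hypothesis for any $\sigma_0>127/128$.

No such bound for $L$-functions is used in [L], and there is one step there that I could not verify. In the proof of [L, Lemma 5.1], the sums $\Sigma_2'$ and $\Sigma_3'$ are evaluated by analogy with [T], where the inner variable carries a smooth weight. In [L] that variable is a product of many short variables. The distribution of such products in residue classes is the obstacle identified in [D]. Nothing below depends on this remark.

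### Method and credit

We expand $d(n+h)$ exactly in Ramanujan sums $c_q(n+h)$. Small $q$ give the whole main term. Large $q$ need only an upper bound, so there are no dispersion main terms to match. Sections 2–5 prove Theorem 1. Section 6 proves Theorem 2 and is not needed for Theorem 1.

The use of Cauchy–Schwarz in Section 4 follows Bykovskiĭ–Vinogradov and [T], and the grouping of variables follows [L]. Separating the small moduli at the outset follows [D]. Estimating Poincaré series through a mean square and Weil's bound is an idea I learned from [DFI]. Writing a determinant sum as a sum of values of a Poincaré series is the viewpoint of [GM].

### Notation

We write $e(t)=e^{2\pi it}$, and $\gamma_0$ is Euler's constant. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. The notation $X\lesssim Y$ means $X\ll x^\varepsilon Y$. Constants may depend on $k$, $w$ and $\varepsilon$.

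A *weight at scales* $Y_1,\dots,Y_r$ is a smooth function $G$, supported on positive $y_i\asymp Y_i$, with $\prod_i(y_i\partial_i)^{a_i}G\lesssim1$ for all fixed $a_i\ge0$.

We use the divisor bound freely, together with
$$\mathbf 1_{b\mid l}=\frac1b\sum_{q\mid b}c_q(l),\qquad |c_q(l)|\le(q,l),\qquad \sum_{q\le Q}(q,l)\le Q\,d(|l|)\quad(l\ne0).\tag{2}$$

## 2. The mean square of a Poincaré series

Let $\mathsf G=\mathrm{GL}_2(\mathbb R)$ and $\mathbf n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}$. For positive integers $g\mid L$ put
$$\Gamma=\Big\{\begin{pmatrix}a&b\\c&\delta\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z):\ L\mid c,\ \ a\equiv\delta\equiv1 \bmod g\Big\},\qquad\Gamma_\infty=\mathbf n(\mathbb Z).$$

**Lemma 3.** *Let $\ell\ne0$ be an integer and $Y>0$, with $|\ell|,1/Y\le x^{O(1)}$. Let $\Psi\lesssim1$ be a continuous function on $\mathsf G$ with $\Psi(\mathbf n(u)V)=e(\ell u)\Psi(V)$. Suppose that on its support $|\det V|\asymp Y$ and the bottom row of $V$ has length $\asymp1$. Then the locally finite sum $\mathcal P_\Psi(V)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi(\gamma V)$ satisfies*
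$$\int_{\Gamma\backslash\mathsf G}|\mathcal P_\Psi|^2\lesssim Y^{-1}+(\ell,L)^{1/2}L^{-1}Y^{-3/2}.$$

*Proof.* View the rows of $V$ as complex numbers $z\omega$ and $\omega$, with $z=u+iy$. Haar measure is $y^{-2}|\omega|^{-2}\,du\,dy\,d^2\omega$, and $\Psi$ is supported on $|\omega|\asymp1$, $|y|\asymp Y$.

The integral unfolds to $\int_{\Gamma_\infty\backslash\mathsf G}\mathcal P_\Psi\overline\Psi$. There are at most two cosets with $c=0$, and they contribute $\lesssim1/Y$.

For $c\ne0$ we have $\gamma=\mathbf n(a/c)\,s_c\,\mathbf n(\delta/c)$, where $s_c=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}$. Group the cosets by $\delta\bmod c$ and unfold again. Their contribution is
$$\sum_{c\ne0,\ L\mid c}\ \Bigg(\sum_{\substack{\delta\bmod c,\ (\delta,c)=1\\ \delta\equiv1\bmod g}}e\Big(\frac{\ell(\delta+\bar\delta)}c\Big)\Bigg)\int_{\mathsf G}\Psi(s_cV)\overline{\Psi(V)}\,dV.$$
The bottom row of $s_cV$ is $cz\omega$, so the integrand is supported on $|z|\asymp1/|c|$. Hence the integral is $\lesssim1/(|c|Y)$, and it vanishes unless $|c|\ll1/Y$.

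For $c>0$ the inner sum equals
$$\frac1g\sum_{b\bmod g}e(-b/g)\,\mathrm{Kl}(\ell+bc/g,\ell;c),$$
and changing the sign of $c$ conjugates it. By (W) it is $\lesssim(\ell,c)^{1/2}|c|^{1/2}$. Finally, writing $c=Lc'$ and using (2),
$$\sum_{0<c\ll1/Y,\ L\mid c}(\ell,c)^{1/2}c^{-1/2}\lesssim(\ell,L)^{1/2}L^{-1}Y^{-1/2}.\qquad\square$$

## 3. Correlations of Ramanujan sums

Let $n_1,n_2\ge1$ and $h_1,h_2$ be integers. Put
$$g=(n_1,n_2),\quad r_i=n_i/g,\quad L=n_1n_2,\quad \ell=h_1r_2-h_2r_1,\quad\kappa=g\,(\ell,g)(h_1,r_1)(h_2,r_2).$$

**Proposition 4.** *Suppose that $\ell\ne0$, $L\ll M$, $Q_i\gg 1$, and $Q_i^2+|h_i|\ll n_iM\ll x$ for $i=1,2$. For every weight $G$ at scales $Q_1,Q_2,M$,*
$$\mathcal C:=\sum_{q_1,q_2,m}\frac{c_{q_1}(n_1m+h_1)\,c_{q_2}(n_2m+h_2)}{q_1q_2}\,G(q_1,q_2,m)\lesssim\kappa M\Big(\frac1{Q_1}+\Big(\frac LM\Big)^{1/4}\Big).$$

*Proof.* Open the Ramanujan sums and apply Poisson summation in $m$. This gives
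$$\mathcal C=\sum_{\xi_1,\xi_2,j}\frac{e(h_1\xi_1-h_2\xi_2)}{q_1q_2}\int G(q_1,q_2,m)e(m\theta)\,dm,\qquad\theta=n_1\xi_1-n_2\xi_2-j.\tag{3}$$
Here $\xi_i=a_i/q_i$ runs over rationals in lowest terms, $j$ runs over $\mathbb Z$, and triples are taken modulo
$$(\xi_1,\xi_2,j)\sim(\xi_1+k_1,\ \xi_2+k_2,\ j+n_1k_1-n_2k_2)\qquad(k_1,k_2\in\mathbb Z).$$

**Step 1: the terms with $\theta=0$.** For given $q_1,q_2$, these contribute $\mathfrak m\,(q_1q_2)^{-1}\int G\,dm$, where $\mathfrak m$ is the mean of the periodic function $c_{q_1}(n_1m+h_1)c_{q_2}(n_2m+h_2)$. The equation $\theta=0$ forces $q_1\mid n_1q_2$, so each $q_2$ allows $\lesssim1$ values of $q_1$.

To bound $\mathfrak m$, use $|c_q(l)|\le\sum_{f\mid(q,l)}f$. For $f_i\mid q_i$, the two conditions $f_i\mid n_im+h_i$ have no solution unless $(f_i,n_i)\mid h_i$ and $(f_1,f_2)\mid\ell$. In that case they confine $m$ to one class modulo
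$$\operatorname{lcm}\Big(\frac{f_1}{(f_1,n_1)},\frac{f_2}{(f_2,n_2)}\Big)\ge\frac{f_1f_2}{(n_1,h_1)(n_2,h_2)(q_2,\ell)}.$$
Since $(g,h_1)(g,h_2)\le g\,(g,\ell)$, we have $(n_1,h_1)(n_2,h_2)\le\kappa$. Thus $\mathfrak m\lesssim\kappa\,(q_2,\ell)$. By (2), the terms with $\theta=0$ contribute $\lesssim\kappa M/Q_1$.

**Step 2: the other terms are values of a Poincaré series.** Integration by parts shows that the terms with $|\theta|>x^\varepsilon/M$ are negligible. Also $\theta\ne0$ implies $|\theta|\ge1/(q_1q_2)$. After a smooth dyadic partition into $O(\log x)$ pieces, we may insert a weight supported on $\pm\theta\asymp\Theta$, where $(Q_1Q_2)^{-1}\ll\Theta\lesssim1/M$.

Each triple is equivalent to one with $0\le j<g$. This $j$ is unique, and $(\xi_1,\xi_2)$ is then determined modulo $\mathbb Z(r_2,r_1)$. Fix $j$, and call the corresponding part of the sum $\mathcal C_j$.

Choose integers $b_1,b_2$ with $j=r_2b_2-r_1b_1$, and set
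$$\sigma_1=\begin{pmatrix}1/r_2&b_1/n_2\\0&1\end{pmatrix},\quad\sigma_2=\begin{pmatrix}1/r_1&b_2/n_1\\0&1\end{pmatrix},\quad\Lambda_i=\sigma_i\mathbb Z^2,\quad Y=\frac{g\Theta}L.$$
The fraction $\xi_i$ corresponds to the primitive vector $v_i=\sigma_i\binom{a_i}{q_i}$ of $\Lambda_i$. Form the matrix with columns $v_1/Q_1$ and $v_2/Q_2$:
$$V=\begin{pmatrix}y_1\eta_1&y_2\eta_2\\y_1&y_2\end{pmatrix},\qquad y_i=\frac{q_i}{Q_i},\quad\eta_1=\frac{\xi_1+b_1/g}{r_2},\quad\eta_2=\frac{\xi_2+b_2/g}{r_1}.$$
Adding $(r_2,r_1)$ to $(\xi_1,\xi_2)$ replaces $V$ by $\mathbf n(1)V$. Since $\eta_1-\eta_2=g\theta/L$, we have
$$\det V=y_1y_2\,g\theta/L,\qquad h_1\xi_1-h_2\xi_2=\ell\eta_1+h_2\theta/n_2+\text{constant}.$$
On the support, $(m+h_2/n_2)\theta\lesssim1$. The summand of $\mathcal C_j$ is therefore $M(Q_1Q_2)^{-1}\Psi(V)$, where
$$\Psi(V)=e(\ell\eta_1)\,\psi(y_1,y_2,\pm\det V/Y)\tag{4}$$
and $\psi$ is a weight at scales $1,1,1$. Formula (4) defines a smooth function on $\mathsf G$ to which Lemma 3 applies.

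Let $\mathcal V$ be the set of all matrices $(v_1/Q_1,\ v_2/Q_2)$ with $v_i$ primitive in $\Lambda_i$ and determinant in the range $\pm\det V\asymp Y$ allowed by $\psi$. The group $\Gamma$ of Section 2 preserves
$$\Lambda_1=\Big\{\tbinom pq:\ q\in\mathbb Z,\ \ r_2p-b_1q/g\in\mathbb Z\Big\}.$$
Indeed $gr_2p\in\mathbb Z$ and $g^2r_2\mid L$, so $\Gamma$ changes neither $q\bmod g$ nor $r_2p\bmod1$. In the same way $\Gamma$ preserves $\Lambda_2$, and hence $\mathcal V$. Therefore
$$\mathcal C_j=\frac M{Q_1Q_2}\sum_{V\in\Gamma_\infty\backslash\mathcal V}\Psi(V)=\frac M{Q_1Q_2}\sum_{V\in\Gamma\backslash\mathcal V}\mathcal P_\Psi(V).\tag{5}$$

**Step 3: the points are well spaced.** Fix a compact neighbourhood $\Omega$ of the identity in $\mathsf G$. We claim that
$$\nu(U):=\#\{V\in\mathcal V:U\in V\Omega\}\lesssim1\qquad(U\in\mathsf G).\tag{6}$$
An ellipse of area $E$ centred at $0$ contains at most $2+2E/\operatorname{covol}(\Lambda)$ primitive vectors of a lattice $\Lambda$. For if there are more than two, then vectors consecutive in angle span non-overlapping triangles inside it, each of area at least $\operatorname{covol}(\Lambda)/2$.

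For fixed $U$, the condition $V\in U\Omega^{-1}$ puts $v_1$ in such an ellipse of area $\ll Q_1^2Y$. The lattice $\Lambda_1$ has covolume $1/r_2$, and $r_2Q_1^2Y=Q_1^2\Theta/n_1\lesssim1$. So there are $\lesssim1$ choices for $v_1$, and likewise for $v_2$. This proves (6).

**Step 4: there are few orbits.** Put $T=\Theta Q_1Q_2$. We claim that
$$|\Gamma\backslash\mathcal V|\lesssim g\,(g,j)^2\,T^2.\tag{7}$$
Let $\Gamma^*\supseteq\Gamma$ be the stabiliser of both lattices in $\mathrm{SL}_2(\mathbb R)$. Write $v_i=\sigma_i\gamma_i\binom10$ with $\gamma_i\in\mathrm{SL}_2(\mathbb Z)$, and put
$$\tau=n_1\sigma_1^{-1}\sigma_2=\begin{pmatrix}n_2&j\\0&n_1\end{pmatrix},\qquad\gamma_1^{-1}\tau\gamma_2=\begin{pmatrix}\alpha&\beta\\t&\delta\end{pmatrix}.$$
The last matrix is integral with determinant $L$. Its entry $t$ equals $(L/g)\det(v_1,v_2)$, so $0<|t|\ll T$. Multiplying each $\gamma_i$ on the right by an element of $\Gamma_\infty$, we may assume that $1\le\alpha,\delta\le|t|$.

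As $\alpha\delta\equiv L\bmod t$, each $t$ allows at most $\sum_{\alpha\le|t|}(\alpha,t)\lesssim|t|$ such matrices. If $V$ and $V'$ give the same matrix, then
$$\sigma_1\gamma_1'\gamma_1^{-1}\sigma_1^{-1}=\sigma_2\gamma_2'\gamma_2^{-1}\sigma_2^{-1}$$
is an element of $\Gamma^*$ taking $V$ to $V'$. Hence $|\Gamma^*\backslash\mathcal V|\lesssim T^2$.

The group $\sigma_1^{-1}\Gamma^*\sigma_1$ is the stabiliser of $\tau\mathbb Z^2$ in $\mathrm{SL}_2(\mathbb Z)$. The elementary divisors of $\tau$ are $(g,j)$ and $L/(g,j)$. So this stabiliser is conjugate to $\Gamma_0(L/(g,j)^2)$, and has index at least $L/(g,j)^2$ in $\mathrm{SL}_2(\mathbb Z)$. The index of $\Gamma$ in $\mathrm{SL}_2(\mathbb Z)$ is $\lesssim gL$. Conjugation preserves covolume in $\mathrm{SL}_2(\mathbb R)$, so $[\Gamma^*:\Gamma]\lesssim g\,(g,j)^2$. This proves (7).

**Step 5: Cauchy–Schwarz.** The four standard left-invariant vector fields on $\mathsf G$ come from scaling a column or adding a multiple of one column to the other. Each of them sends

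- $y_i$ to $0$, $y_1$ or $y_2$;
- $\det V$ to $0$ or $\det V$;
- $\eta_1$ to $0$ or $-\det V/y_1^2$.

Since $|\ell|\ll LM/g$, we have $|\ell|Y\lesssim1$. So for every fixed product $D$ of these fields, $D\Psi$ again has the form (4). Also $D\mathcal P_\Psi=\mathcal P_{D\Psi}$.

Sobolev's inequality on the fixed set $\Omega$, translated by $V$, gives
$$|\mathcal P_\Psi(V)|\ll\sum_{\operatorname{ord}D\le4}\int_{V\Omega}|\mathcal P_{D\Psi}|.$$
Sum this over the orbits. Using Cauchy–Schwarz, (6), and $\int_{\Gamma\backslash\mathsf G}\nu=\operatorname{vol}(\Omega)\,|\Gamma\backslash\mathcal V|$, we get
$$\sum_{V\in\Gamma\backslash\mathcal V}|\mathcal P_\Psi(V)|\ll\sum_D\int_{\Gamma\backslash\mathsf G}\nu\,|\mathcal P_{D\Psi}|\lesssim|\Gamma\backslash\mathcal V|^{1/2}\max_D\|\mathcal P_{D\Psi}\|_2.$$
Now (5), (7) and Lemma 3 give
$$\mathcal C_j\lesssim(g,j)\,M\big((L\Theta)^{1/2}+(\ell,L)^{1/4}(L\Theta)^{1/4}\big)\lesssim(g,j)\,(\ell,L)^{1/4}M\,(L/M)^{1/4}.$$
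Finally, $\sum_{0\le j<g}(g,j)\lesssim g$ and $(\ell,L)\le(\ell,g)^2(h_1,r_1)(h_2,r_2)$. So the terms with $\theta\neq0$ contribute $\lesssim\kappa M(L/M)^{1/4}$. $\square$

## 4. Large moduli

Fix a smooth $v:(0,\infty)\to[0,1]$ with $v(t)+v(1/t)=1$ and $v(t)=0$ for $t\ge2$. Then $d(l)=2\sum_{b\mid l}v(b/\sqrt l)$, and (2) gives the finite expansion
$$d(l)=\sum_q\frac{c_q(l)}q\,W\Big(\frac q{\sqrt l}\Big),\qquad W(y)=2\sum_{j\ge1}\frac{v(jy)}j.\tag{8}$$
The function $W$ vanishes for $y\ge2$, and $(y\partial_y)^aW\ll_a1+|\log y|$. By symmetry $\int v'(t)\log t\,dt=0$, so
$$W(y)=-2\int v'(t)\sum_{j\le t/y}\frac1j\,dt=2\gamma_0-2\log y+O(y).\tag{9}$$

Fix a smooth $\rho\ge0$ supported in $[1/2,2]$ with $\sum_Q\rho(t/Q)=1$ for $t\ge1$, where $Q$ runs over $1,2,4,\dots$. Then $S(x,h)=\sum_{Q\ll\sqrt x}S_Q$, where
$$S_Q=\sum_nw(n/x)\,d_k(n)\,F_Q(n+h),\qquad F_Q(l)=\sum_q\frac{c_q(l)}q\,\rho\Big(\frac qQ\Big)W\Big(\frac q{\sqrt l}\Big).$$
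We assume $0<|h|\le x/4$. Then $n+h\asymp x$, and $F_Q(n+h)\lesssim1$ by (2).

**Proposition 5.** $S_Q\lesssim xQ^{-1/2}+x^{31/32}$.

*Proof.* Write $n=a_1\cdots a_k$ and insert the factors $\rho(a_i/A_i)$. This splits $S_Q$ into $\lesssim1$ sums $\Sigma$. In each we may assume that $A_1\ge\dots\ge A_k\ge1$ and $x\ll A_1\cdots A_k\le2^kx$.

**Case 1: some subproduct $N$ of the $A_i$ lies in $[x^{1/16},2^kx^{1/4}]$.** Put $M=x/N$. Grouping the variables gives
$$\Sigma=\sum_{m\asymp M}\alpha_m\sum_{n\asymp N}\beta_n\,w(mn/x)F_Q(mn+h),\qquad\alpha_m,\beta_n\lesssim1.$$
We may take $w$ to be real. By Cauchy–Schwarz in $m$,
$$|\Sigma|^2\lesssim M\sum_{n_1,n_2\asymp N}\Big|\sum_m\prod_{i=1}^2w(mn_i/x)F_Q(mn_i+h)\Big|.$$
For $n_1=n_2$ the inner sum is $\lesssim M$. Otherwise Proposition 4 applies, with $h_1=h_2=h$, $Q_1=Q_2=Q$ and $\ell=h(r_2-r_1)\ne0$. Since $\ell$ does not depend on $g$, (2) gives
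$$\sum_{n_1\ne n_2}\kappa\le\sum_{r_1\ne r_2\ll N}(h,r_1)(h,r_2)\sum_{g\ll N/\sqrt{r_1r_2}}g\,(\ell,g)\lesssim N^2\Big(\sum_{r\ll N}\frac{(h,r)}r\Big)^2\lesssim N^2.$$
Hence
$$|\Sigma|^2\lesssim x^2\big(N^{-1}+Q^{-1}+(N^3/x)^{1/4}\big)\ll x^2\big(Q^{-1}+x^{-1/16}\big).$$

**Case 2: there is no such subproduct.** At most three of the $A_i$ exceed $2^kx^{1/4}$, and the others are below $x^{1/16}$. The product of these others is also below $x^{1/16}$, since otherwise one of their partial products would lie in $[x^{1/16},x^{1/8}]$. As $A_3\ll x^{1/3}$, it follows that
$$r:=a_3\cdots a_k\ll x^{1/3+1/16}\le x^{2/5}.$$
Fix $a_3,\dots,a_k$ and put $M=x/r$, so that $M\asymp A_1A_2\ge A_2^2$. By (2),
$$\sum_{a_1a_2=m}\rho\Big(\frac{a_1}{A_1}\Big)\rho\Big(\frac{a_2}{A_2}\Big)=\sum_{j\le2A_2}\frac1j\sum_{q}\frac{c_q(m)}q\,\rho\Big(\frac m{jqA_1}\Big)\rho\Big(\frac{jq}{A_2}\Big).$$
For each $j$, apply Proposition 4 with
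$$(n_1,h_1,Q_1)=(r,h,Q),\qquad (n_2,h_2,Q_2)=(1,0,A_2/j).$$
Here $\ell=h$ and $\kappa=(h,r)$. We obtain
$$\Sigma\lesssim\sum_{r\ll x^{2/5}}(h,r)\,\frac xr\,\big(Q^{-1}+(r^2/x)^{1/4}\big)\lesssim xQ^{-1}+x^{19/20}.\qquad\square$$

## 5. Small moduli and the proof of Theorem 1

### Bounds for $L$-functions

We need a bound of the form
$$L(s,\chi)\ll q^{\mu+\varepsilon}|s|\qquad(\Re s=\sigma,\ \chi\bmod q)\tag{10}$$
with $1/2<\sigma<1$. By (C), it holds for $(\sigma,\mu)=(1/2+\varepsilon,1/4)$.

By (Z) and Littlewood's classical argument, it also holds for $(\sigma,\mu)=(9/10,0)$. This is clear for principal $\chi$. For other $\chi$, the function $\log L(s,\chi)$ is holomorphic in $\Re s>7/8$. Consider discs centred at $2+it$, and put $\mathcal L=\log(q(|t|+2))$.

On the disc of radius $1.12$, the trivial bound $L(s,\chi)\ll q|s|$ gives $\Re\log L\le O(\mathcal L)$. By Borel–Carathéodory, $\log L\ll\mathcal L$ on the disc of radius $1.11$. On the disc of radius $1/2$ we have $\log L\ll1$. The three circles theorem gives $\log L(9/10+it,\chi)\ll\mathcal L^{c}$ for some constant $c<1$, which suffices. This is our only use of (Z).

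### One modulus

Let $D_q(s)=\sum_nd_k(n)c_q(n+h)n^{-s}$. Write $n=bm$ with $b\mid q^\infty$ and $(m,q)=1$, and expand $c_q(bm+h)=\sum_{\chi\bmod q}a_b(\chi)\chi(m)$. Then
$$D_q(s)=\sum_{b\mid q^\infty}\frac{d_k(b)}{b^s}\sum_{\chi\bmod q}a_b(\chi)L(s,\chi)^k.$$
By Cauchy–Schwarz, Parseval and $\sum_{l\bmod q}c_q(l)^2=q\varphi(q)$,
$$\sum_\chi|a_b(\chi)|\le\Big(\sum_{m\bmod q}c_q(bm+h)^2\Big)^{1/2}\le b^{1/2}q.$$
Also $\sum_{b\mid q^\infty}d_k(b)b^{-\delta}\ll_\delta q^\varepsilon$ for every $\delta>0$. So $D_q$ continues meromorphically to $\Re s>1/2$ with polynomial growth, and (10) gives $D_q(s)\ll q^{1+k\mu+\varepsilon}|s|^k$ on $\Re s=\sigma$.

The only possible pole is at $s=1$, and it comes from the principal character $\chi_0$. Averaging over $m$ gives $a_b(\chi_0)=c_q(b)c_q(h)/\varphi(q)$. So $\chi_0$ contributes
$$\frac{c_q(h)}{\varphi(q)}\,L(s,\chi_0)^k\sum_{b\mid q^\infty}\frac{d_k(b)c_q(b)}{b^s}.\tag{11}$$
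As $|c_q(b)|\le q^{2\varepsilon}b^{1-2\varepsilon}$, this is $\ll(q,h)q^{-1+O(\varepsilon)}$ on the circle $|s-1|=\varepsilon$. Therefore
$$p_q(\log\xi):=\operatorname*{Res}_{s=1}D_q(s)\xi^{s-1}$$
defines a polynomial of degree at most $k-1$ with coefficients $\ll(q,h)q^{-1+\varepsilon}$.

For any weight $f$ at scale $x$, Mellin inversion and a shift to $\Re s=\sigma$ now give, for $q\le x$,
$$\sum_nd_k(n)c_q(n+h)f(n)=\int f(\xi)p_q(\log\xi)\,d\xi+O(q^{1+k\mu}x^{\sigma+\varepsilon}).\tag{12}$$

### Summing over the moduli

Define
$$A=\sum_{q\ge1}\frac{p_q}q,\qquad B=\sum_{q\ge1}\frac{2(\gamma_0-\log q)\,p_q}q.$$
These series converge absolutely, coefficient by coefficient, and their coefficients are $\lesssim1$.

Let $1\le R\le x^{1/5}$. For $Q>R$ use Proposition 5. For $Q\le R$ use (12) with $f(\xi)=w(\xi/x)W(q/\sqrt{\xi+h})$.

In the resulting integrals, (9) lets us replace $W$ by $\log(\xi+h)+2\gamma_0-2\log q$, at a total cost $\lesssim x^{1/2}$. Completing the sum over $q$ then costs $\lesssim x\sum_{q>R/2}(q,h)q^{-2+\varepsilon}\lesssim x/R$. Thus
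$$S(x,h)-\int w(\xi/x)\big(A(\log\xi)\log(\xi+h)+B(\log\xi)\big)d\xi\ \lesssim\ x^{31/32}+xR^{-1/2}+R^{1+k\mu}x^\sigma.$$

- With (Z), take $(\sigma,\mu)=(9/10,0)$ and $R=x^{1/16}$. The right side is $\ll x^{31/32}$.
- Without (Z), take $(\sigma,\mu)=(1/2+\varepsilon,1/4)$ and $R=x^{2/(k+6)}$. The right side is $\lesssim x^{31/32}+x^{1-1/(k+6)}$.

Replacing $\log(\xi+h)$ by $\log\xi$ costs $\lesssim|h|$. It turns the integral into $xP_{k,h,w}(\log x)$, where
$$P_{k,h,w}(X)=\int w(u)\big((X+\log u)A(X+\log u)+B(X+\log u)\big)\,du.$$

It remains to check the degree. Put $\lambda(q)=\lim_{s\downarrow1}D_q(s)/\zeta(s)^k$, which is multiplicative by (11). The coefficient of $X^{k-1}$ in $A$ is $\sum_q\lambda(q)/q$ divided by $(k-1)!$. For every integer $l$ and every $J\ge1$,
$$\sum_{j=0}^J\frac{c_{p^j}(l)}{p^j}=\mathbf 1_{p^J\mid l}+\Big(1-\frac1p\Big)\sum_{j=0}^{J-1}\mathbf 1_{p^j\mid l}\ \ge\ 1-\frac1p.$$
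Since $d_k\ge0$, every Euler factor of the absolutely convergent series $\sum_q\lambda(q)/q$ is at least $1-1/p$. The series is therefore positive, and $P_{k,h,w}$ has degree $k$ when $\int w\ne0$. This proves Theorem 1. $\square$

## 6. Proof of Theorem 2

This section uses only (8) and (9) from above, and none of (W), (C), (Z). The idea is that averaging over the shift isolates a single character.

**Removing the main term.** Put
$$w_*(y)=\sum_{j=0}^{k+1}\binom{k+1}j(-2)^{-j}w(y/2^j).$$
Its Mellin transform is $\widetilde w(s)(1-2^{s-1})^{k+1}$. A $(k+1)$-st finite difference annihilates polynomials of degree at most $k$. So the hypothesis gives
$$\sum_nw_*(n/x)d_k(n)d(n+h)\ll\|w\|\,x^{\sigma_0}\qquad(1\le h\le x^{3/4}),\tag{13}$$
where for the moment $\|w\|$ denotes some constant depending on $w$.

Every complex smooth $w$ supported in $[2/3,3/4]$ is a linear combination of non-negative smooth functions supported in $[1/2,1]$. So (13) holds for these $w$ too. By the uniform boundedness principle on this Fréchet space, we may take $\|w\|$ to be the $C^{J_0}$ norm for some $J_0=J_0(k)$.

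**Averaging over $h$.** Let $\chi$ be primitive modulo $q>1$. We claim that for all $x>0$,
$$E(x):=\sum_nw_*(n/x)d_k(n)\chi(n)\log(e^{2\gamma_0}n/q^2)\ll\|w\|\,q\,x^{\sigma_0}.\tag{14}$$
For $x\le q^5$ this follows from the divisor bound, because $\sigma_0\ge5/6$.

Let $x>q^5$ and $H=x^{3/4}$. Fix a smooth $u$ supported in $[1/2,1]$ with $\int u=1$. For $n\asymp x$, (8) gives
$$\sum_h\chi(h)u(h/H)d(n+h)=\sum_{r\ll\sqrt x}\frac1r\sum_h\chi(h)c_r(n+h)\,u(h/H)\,W\Big(\frac r{\sqrt{n+h}}\Big).$$
The function $h\mapsto\chi(h)c_r(n+h)$ has period $qr\ll x^{7/10}=Hx^{-1/20}$. By Poisson summation we may replace it by its mean, with negligible error.

Since $\chi$ is primitive, its additive Fourier expansion involves only fractions with exact denominator $q$. So the mean is $0$ for $r\neq q$, and it is $\chi(-n)$ for $r=q$. By (9),
$$\sum_h\chi(h)u(h/H)d(n+h)=\frac Hq\Big(\chi(-n)\log(e^{2\gamma_0}n/q^2)+O(x^{-1/4})\Big).$$
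Multiplying the sum in (13) by $\chi(h)u(h/H)$ and summing over $h$ now gives (14).

**Passing to $L(s,\chi)$.** Let $\Phi(s)=(e^{-\gamma_0}q)^{2s}L(s,\chi)^k$. For $\Re s>1$,
$$\int_0^\infty E(x)x^{-s-1}dx=-\widetilde w(s)(1-2^{s-1})^{k+1}(e^{-\gamma_0}q)^{-2s}\,\Phi'(s).$$
The function $E$ vanishes for $x<2^{-k-1}$, so by (14) this identity extends to $\Re s>\sigma_0$.

Take $k>1/(1-\sigma)$. Choose $w(y)=w_0(y)y^{-i\Im s}$, where $w_0\ge0$ is a fixed non-zero smooth function supported in $[2/3,3/4]$. Then $\widetilde w(s)\gg1$ and $\|w\|\ll|s|^{J_0}$, so
$$\Phi'(s)\ll q^3|s|^{J_0}\qquad(\sigma\le\Re s\le1-1/k).$$
On $\Re s=1-1/k$, partial summation with $|\sum_{n\le y}\chi(n)|\le\min(y,q)$ gives $L(s,\chi)\ll q^{1/k}|s|$. Hence $\Phi(s)\ll q^3|s|^k$ there. Integrating $\Phi'$ horizontally, we find that
$$L(s,\chi)^k\ll q^3|s|^{J_0+k}\qquad(\Re s=\sigma).$$
Taking also $k>3/\varepsilon$ proves the bound in Theorem 2.

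Finally, suppose that the Legendre symbol $\chi$ modulo $p$ equals $1$ on $[1,N]$, with $N$ large. Mellin inversion gives
$$N\ll\sum_n\chi(n)w_0(n/N)\ll p^\varepsilon N^\sigma.$$
So $N\ll p^{\varepsilon/(1-\sigma)}$ for every $\varepsilon>0$, which is Vinogradov's conjecture. $\square$
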